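\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title[A short proof for the anisotropic Boussinesq system]
{A short proof of global well-posedness for the anisotropic Boussinesq system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Danchin and Paicu on the two-dimensional Boussinesq system with \emph{horizontal} viscosity and no diffusion. The solution is the limit of a Cauchy sequence obtained by solving linear equations, and one energy inequality yields both convergence and uniqueness. The Sobolev regularity of the temperature follows from a change of variables. We use no Littlewood-Paley theory, no compact embedding and no existence theorem for a nonlinear partial differential equation. The same inequality applies to the system with horizontal diffusion and no viscosity, where it suffices to take an $H^1$ initial temperature.
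\end{abstract}
\maketitle

\section{Introduction}

In the Boussinesq approximation, an incompressible fluid with velocity $u=(u^1,u^2)$ carries a temperature $\theta$, which acts back on it through a vertical force. When dissipation is kept in the horizontal direction only, the equations on $\R_+\times\R^2$ are
\begin{equation}\label{eq:B}
\begin{cases}
\p_t\theta+u\cdot\nabla\theta-\kappa\p_1^2\theta=0,\\
\p_tu+u\cdot\nabla u-\nu\p_1^2u+\nabla\Pi=\theta\,e_2,\qquad e_2=(0,1),\\
\dv u=0.
\end{cases}
\end{equation}
We always assume that $\kappa,\nu\geq0$ and $\kappa+\nu>0$, and we write $\omega=\curl u=\p_1u^2-\p_2u^1$. A \emph{solution} is a pair $(\theta,u)\in L^\infty_{loc}(\R_+;L^2\times H^1)$ satisfying \eqref{eq:B} in the sense of distributions. Such a pair is weakly continuous in time, so its initial value is well defined.

With a full Laplacian in one of the equations, global regularity goes back to Chae \cite{Chae} and to Hou and Li \cite{HL}. Danchin and Paicu \cite{DP} discovered that horizontal dissipation in one equation is enough. To state their results, let $\sqrt L\subset L$ be the spaces defined by the norms
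$$
\|f\|_{\sqrt L}:=\sup_{2\leq p<\infty}\frac{\|f\|_{L^p}}{\sqrt{p-1}}
\qquad\hbox{and}\qquad
\|f\|_{L}:=\sup_{2\leq p<\infty}\frac{\|f\|_{L^p}}{p}\cdotp
$$
Below, $\cC_w$ denotes weak continuity (weak-$*$ continuity in the case of $L^\infty$). Our main purpose is to prove the following statement, which contains Theorem~1 of \cite{DP}.

\begin{theorem}\label{th:1}
Assume that $\nu>0$ and $\kappa=0$. Let $\theta_0\in L^2\cap L^\infty$, and let $u_0\in H^1$ be divergence free with $\omega_0\in\sqrt L$. Then System \eqref{eq:B} has a global solution with these data such that
\begin{gather*}
\theta\in\cC_w(\R_+;L^\infty),\qquad u\in\cC_w(\R_+;H^1),\\
\omega\in L^\infty_{loc}(\R_+;\sqrt L),\qquad \nabla u\in L^2_{loc}(\R_+;\sqrt L).
\end{gather*}
It is the only solution with $\theta\in L^1_{loc}(\R_+;L)$. If $\theta_0\in H^s$ for some $s\in(0,1]$, then $\theta\in\cC(\R_+;H^{s-\e})$ for all $\e>0$.
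\end{theorem}

The method also gives the second theorem of \cite{DP}, in the following form. Here $|\p_1|^s$ is the Fourier multiplier with symbol $|\xi_1|^s$.

\begin{theorem}\label{th:2}
Assume that $\kappa>0$ and $\nu=0$. Let $\theta_0\in H^1$, and let $u_0\in H^1$ be divergence free with $\omega_0\in L^\infty$. Then System \eqref{eq:B} has a unique solution with these data in $\cC_w(\R_+;H^1\times H^1)$, and
$$
\p_1\theta\in L^2_{loc}(\R_+;H^1),\qquad \omega\in L^\infty_{loc}(\R_+;L^\infty).
$$
If $|\p_1|^s\theta_0\in L^2$ for some $s\in(1,2)$, then
$$
|\p_1|^s\theta\in L^\infty_{loc}(\R_+;L^2),\qquad |\p_1|^{1+s}\theta\in L^2_{loc}(\R_+;L^2).
$$
\end{theorem}

\begin{remark}
In \cite{DP}, the assumption on $|\p_1|^s\theta_0$ is also required for uniqueness and for the boundedness of $\omega$. Three of the bounds in Theorem~2 of the arXiv version of \cite{DP} are printed without the subscript \emph{loc}. The estimates proved there grow with time (see its Theorem~12), and we read the statement accordingly. We do not claim bounds that are uniform on $\R_+$.
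\end{remark}

The original proof of Theorem \ref{th:1} builds local smooth solutions by Littlewood-Paley theory, extends them by a logarithmic continuation criterion, and reaches rough data by compactness. Regularity and uniqueness (for $s>1/2$) then rest on two losing estimates in Besov spaces and on Bony's decomposition. The simplest proof known to us is due to Larios, Lunasin and Titi \cite{LLT}, who work on the torus. They obtain uniqueness without the $H^s$ assumption, by writing $\theta=\Delta\xi$ and adapting Yudovich's argument \cite{Y}. Existence is a separate matter there: it goes through the theory of the fully parabolic Boussinesq system and a compactness argument as the artificial dissipation vanishes. The propagation of $H^{s-\e}$ regularity and Theorem \ref{th:2} are not the object of \cite{LLT}.

Our proof rests on two observations. The first is that the a priori estimates of \cite{DP} survive when $\theta$ and $\omega$ are transported by a field $v$ other than $u$. We may therefore take $v(t)=u(t-1/n)$. The problem becomes linear on each time step, and its solutions are automatically smooth and global.

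The second is that, if the difference of two temperatures is written as $\curl b$, then the difference of the buoyancy forces is $\p_1b$, up to a gradient. Hence $b$ and the difference of the velocities are coupled exactly as $\theta$ and $\omega$ are, and \emph{either} dissipation absorbs the coupling. The resulting inequality needs only $H^1$ bounds on the two differences, and it tolerates the error caused by the delay. It thus gives existence, uniqueness and time continuity at once, for both theorems.

Several ingredients are borrowed. The field $b$ is the rotated gradient of the potential used in \cite{LLT}, and Proposition \ref{p:stab} is a quantitative form of the uniqueness argument of \cite{LLT,Y}. Using such an estimate to produce a Cauchy sequence is classical for the Euler equations \cite[Chap.~5]{C}. Retarded drifts appear in \cite{CKN}, and a related scheme for the Euler equations in \cite{CS}. The computations of Subsections \ref{ss:Lp} and \ref{ss:H1} are those of \cite{DP}, redone for the linear problem. The loss of regularity along non-Lipschitz flows was studied in \cite{BC}, and \cite{BN} derives it from estimates on the flow, as we do.

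Section \ref{s:gen} contains the part of the proof that is common to both theorems. Theorem \ref{th:1} is proved in Section \ref{s:visc} and Theorem \ref{th:2} in Section \ref{s:diff}. The appendix recalls some standard facts, with proofs.

\begin{notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $H^\infty:=\bigcap_kH^k$ and $v^\perp:=(-v^2,v^1)$. The Leray projector is denoted by $\cP$. All estimates are made on an arbitrary interval $[0,T]$. Constants $C$ may depend on $T$, $\kappa$, $\nu$, the regularity indices and the norms of the data, but never on the approximation parameter $n$.
\end{notation}

\section{The general case: stability and approximation}\label{s:gen}

We have $u\cdot\nabla u=\omega u^\perp+\frac12\nabla|u|^2$. So \eqref{eq:B} is the case $v=u$ of the system
\begin{equation}\label{eq:lin}
\begin{cases}
\p_t\theta+\dv(\theta v)-\kappa\p_1^2\theta=0,\\
\p_tu+\cP(\omega v^\perp)-\nu\p_1^2u=\cP(\theta e_2),\\
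\dv u=\dv v=0,\qquad\omega=\curl u,
\end{cases}
\end{equation}
which is linear in $(\theta,u)$ for given $v$. Since $\curl(fv^\perp)=\dv(fv)$, it implies
\begin{equation}\label{eq:vort}
\p_t\omega+\dv(\omega v)-\nu\p_1^2\omega=\p_1\theta.
\end{equation}
We shall often use that the product of an $L^2$ function and an $H^1$ function lies in $L^{4/3}\subset H^{-1}$, because $H^1\subset L^4$.

Three elementary facts are needed. For divergence free fields $b,u\in H^1$,
\begin{gather}
\cP\bigl((\curl b)\,e_2\bigr)=\p_1b,\label{eq:id1}\\
\int(\curl b)\,u^\perp\cdot b\,dx=\int(b\cdot\nabla u)\cdot b\,dx.\label{eq:id2}
\end{gather}
The first identity follows from $(\curl b)e_2=\p_1b-\nabla b^1$. For the second, write $(\curl b)\,u^\perp\cdot b=-u\cdot(b\cdot\nabla b-\frac12\nabla|b|^2)$ and integrate by parts. Finally, for scalar or vector valued $f,g\in H^1$,
\begin{equation}\label{eq:coupling}
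\Bigl|\int g\cdot\p_1f\,dx\Bigr|\leq\frac\kappa2\|\p_1f\|_2^2+\frac\nu2\|\p_1g\|_2^2+C\bigl(\|f\|_2^2+\|g\|_2^2\bigr).
\end{equation}
This is Young's inequality if $\kappa>0$. If $\kappa=0$ then $\nu>0$, and one integrates by parts first.

\subsection{A stability estimate}

\begin{proposition}\label{p:stab}
For $i=1,2$, let $(\theta_i,u_i,v_i)$ satisfy \eqref{eq:lin} on $[0,T]$, with
$$
\sup_{[0,T]}\bigl(\|\theta_i\|_2+\|u_i\|_{H^1}+\|v_i\|_{H^1}\bigr)\leq M
\quad\hbox{and}\quad
\int_0^T\bigl(\|\nabla u_1\|_L+\|\theta_2\|_L\bigr)\,dt\leq M.
$$
Assume that $(\theta_1-\theta_2)(0)=\curl b_0$ with $\dv b_0=0$ and that, for some $\eta\in(0,1]$,
$$
\|b_0\|_2^2+\|(u_1-u_2)(0)\|_2^2\leq\eta
\quad\hbox{and}\quad
\sup_{[0,T]}\|u_i-v_i\|_4\leq\eta\quad(i=1,2).
$$
Then, for some $C,\alpha>0$ depending only on $M$, $T$, $\kappa$ and $\nu$,
$$
\sup_{[0,T]}\bigl(\|\theta_1-\theta_2\|_{H^{-1}}^2+\|u_1-u_2\|_2^2\bigr)\leq C\eta^\alpha.
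$$
\end{proposition}

\begin{proof}
Set $w:=u_1-u_2$ and
$$
b(t):=b_0+\int_0^t\cP\bigl(\theta_2v_2^\perp-\theta_1v_1^\perp+\kappa\,\p_1(\theta_1-\theta_2)\,e_2\bigr)\,d\tau.
$$
The integrand is bounded in $H^{-1}$. We have $\dv b=0$, and the temperature equations give $\curl b=\theta_1-\theta_2$. Thus $b$ is bounded in $H^{-1}$ and $\nabla b$ in $L^2$. So $b$, like $w$, is bounded in $H^1$. By \eqref{eq:id1},
\begin{align*}
\p_tb-\kappa\p_1^2b&=-\cP\bigl((\curl b)\,u_1^\perp+\theta_2w^\perp+R\bigr),\\
\p_tw-\nu\p_1^2w&=-\cP\bigl((\curl w)\,u_1^\perp+\omega_2w^\perp+S\bigr)+\p_1b.
\end{align*}
Here $R:=\theta_1(v_1-u_1)^\perp-\theta_2(v_2-u_2)^\perp$, and $S$ is the same expression with $\omega_i$ in place of $\theta_i$. Hence $\|R\|_{4/3}+\|S\|_{4/3}\leq C\eta$.

As $(b,w)\in L^\infty(0,T;H^1)$ and $\p_t(b,w)\in L^\infty(0,T;H^{-1})$, we may test these equations with $b$ and $w$. Put
$$
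z:=|b|^2+|w|^2,\qquad E:=\eta+\|z\|_1,\qquad G:=|\nabla u_1|+|\theta_2|.
$$
Using \eqref{eq:id2} for $b$ and for $w$, then $w^\perp\cdot w=0$ and \eqref{eq:coupling}, we find that the Lipschitz function $E$ satisfies
$$
E'\leq CE+2\int Gz\,dx\quad\hbox{a.e. on }[0,T].
$$
The $H^1$ bounds give $\|z\|_2\leq C$. By H\"older's inequality, uniformly in $p\geq2$,
$$
\int Gz\,dx\leq\|G\|_p\,\|z\|_1^{1-2/p}\|z\|_2^{2/p}\leq Cp\,\|G\|_L\,E^{1-2/p}.
$$
They also give a constant $K\geq1$ such that $\ell:=\log(K/E)\geq2$ on $[0,T]$. At each time, choose $p=\ell$. Then $E^{-2/p}\leq e^2$, whence
$$
-\ell'=E'/E\leq C\bigl(1+\|G\|_L\bigr)\,\ell.
$$
Therefore $\ell(t)\geq\alpha\,\ell(0)$ with $\alpha:=e^{-C(T+M)}$. Since $E(0)\leq2\eta$, this gives $E(t)\leq K(2\eta/K)^\alpha$. To conclude, note that $\|\theta_1-\theta_2\|_{H^{-1}}\leq\|b\|_2$.
\end{proof}

\subsection{Approximate solutions}

Let $\theta_0\in L^2$, and let $u_0\in H^1$ be divergence free. For $n\geq1$, we solve \eqref{eq:lin} with
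\begin{equation}\label{eq:scheme}
v_n(t):=u_n(t-1/n),\qquad\theta_n(0):=e^{\Delta/n}\theta_0,\qquad u_n(t):=e^{\Delta/n}u_0\ \hbox{ for }t\leq0.
\end{equation}
The operator $e^{\Delta/n}$ maps $L^2$ into $H^\infty$ and increases none of the norms that we use.

On each successive interval $[k/n,(k+1)/n]$, the field $v_n$ is already known. Lemma \ref{l:lin} of the appendix gives $\theta_n$, and then a solution $\omega_n$ of \eqref{eq:vort} starting from $\curl u_n(k/n)$. We define $u_n$ by Duhamel's formula for
$$
(\p_t-\nu\p_1^2)u_n=\cP(\theta_ne_2-\omega_nv_n^\perp).
$$
The difference $\curl u_n-\omega_n$ vanishes at time $k/n$ and is annihilated by $\p_t-\nu\p_1^2$, so it is zero. This produces a global solution of \eqref{eq:lin} and \eqref{eq:scheme}, which is continuous and piecewise $\cC^1$ in time with values in $H^\infty$.

\begin{lemma}\label{l:energy}
On $[0,T]$ we have
$$
\|\theta_n\|_2+\|u_n\|_{H^1}+\|v_n\|_{H^1}+\nu\int_0^T\|\p_1u_n\|_{H^1}^2\,dt\leq C,
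\qquad\|u_n-v_n\|_4\leq Cn^{-1/4}.
$$
\end{lemma}

\begin{proof}
We omit the index $n$. The equations for $\theta$ and $\omega$ give
$$
\frac12\frac d{dt}\bigl(\|\theta\|_2^2+\|\omega\|_2^2\bigr)+\kappa\|\p_1\theta\|_2^2+\nu\|\p_1\omega\|_2^2=\int\omega\,\p_1\theta\,dx.
$$
By \eqref{eq:coupling} and Gronwall's lemma, this bounds $\|\theta\|_2$, $\|\omega\|_2=\|\nabla u\|_2$ and the time integral of $\nu\|\p_1\omega\|_2^2=\nu\|\nabla\p_1u\|_2^2$. Next,
$$
\frac12\frac d{dt}\|u\|_2^2\leq\|\theta\|_2\|u\|_2+\|\omega\|_2\|v\|_4\|u\|_4\leq C\Bigl(1+\sup_{[0,t]}\|u\|_2^2\Bigr),
$$
and Gronwall's lemma completes the first estimate. Now \eqref{eq:lin} shows that $\|\p_tu\|_{H^{-1}}\leq C$. Since $H^{1/2}\subset L^4$, we get
\[
\|u-v\|_4\leq C\|u-v\|_{H^{-1}}^{1/4}\|u-v\|_{H^1}^{3/4}\leq Cn^{-1/4}.\qedhere
\]
\end{proof}

\subsection{A criterion for existence and uniqueness}

\begin{proposition}\label{p:crit}
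Assume that
\begin{equation}\label{eq:crit}
\sup_n\int_0^T\bigl(\|\nabla u_n\|_L+\|\theta_n\|_L\bigr)\,dt<\infty\quad\hbox{for all }T>0.
\end{equation}
Then $(\theta_n,u_n)$ converges in $\cC([0,T];H^{-1}\times L^2)$, for all $T$, to a solution of \eqref{eq:B} with data $(\theta_0,u_0)$. It is the only one with $\theta\in L^1_{loc}(\R_+;L)$.
\end{proposition}

\begin{proof}
For $m\geq n$ we have $|e^{-|\xi|^2/n}-e^{-|\xi|^2/m}|\leq|\xi|/\sqrt n$. Hence $u_n(0)-u_m(0)$ and $b_0:=\nabla^\perp\Delta^{-1}(\theta_n-\theta_m)(0)$ are $O(n^{-1/2})$ in $L^2$. For large $n$, Proposition \ref{p:stab} applies with $\eta=Cn^{-1/4}$, so the sequence is Cauchy. Call $(\theta,u)$ its limit.

By Lemma \ref{l:energy}, at each time $\theta_n$ and $\omega_n$ converge weakly in $L^2$, while $u_n$ and $v_n$ tend to $u$ strongly in $L^4$, all with uniform bounds. We may thus pass to the limit in \eqref{eq:lin}, and $(\theta,u)$ is a solution. By weak lower semicontinuity at each time and Fatou's lemma, $\nabla u$ and $\theta$ belong to $L^1_{loc}(\R_+;L)$.

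For uniqueness, apply Proposition \ref{p:stab} with $(\theta_1,u_1)=(\theta,u)$, with $(\theta_2,u_2)$ the other solution, $v_i=u_i$ and $b_0=0$. Then let $\eta$ tend to $0$.
\end{proof}

\begin{remark}\label{r:limit}
In the same way, the uniform bounds on $\theta_n$, $u_n$ and $\omega_n$ obtained below pass to the limit. Moreover, a function that is continuous with values in $H^{-1}$ and locally bounded in $H^1$ (or in $L^\infty$) belongs to $\cC_w(\R_+;H^1)$ (or to $\cC_w(\R_+;L^\infty)$). So it only remains to estimate the smooth functions $\theta_n$, $u_n$, $v_n$. From now on we omit the index $n$ in the computations.
\end{remark}

\section{The case of horizontal viscosity}\label{s:visc}

In this section $\kappa=0$, $\nu>0$, and the data are those of Theorem \ref{th:1}.

\subsection{Existence and uniqueness}\label{ss:Lp}

The temperature is transported by a smooth divergence free field, so $\|\theta(t)\|_p\leq\|\theta_0\|_p$ for $2\leq p\leq\infty$. For finite $p\geq2$, we test \eqref{eq:vort} with $|\omega|^{p-2}\omega$ and use the inequalities of Young and H\"older:
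$$
\frac1p\frac d{dt}\|\omega\|_p^p=-(p-1)\int|\omega|^{p-2}\bigl(\nu|\p_1\omega|^2+\theta\,\p_1\omega\bigr)\,dx
\leq\frac{p-1}{4\nu}\,\|\theta\|_p^2\,\|\omega\|_p^{p-2}.
$$
It follows that
\begin{equation}\label{eq:Lp}
\|\omega(t)\|_p^2\leq\|\omega_0\|_p^2+\frac{(p-1)\,t}{2\nu}\,\|\theta_0\|_p^2,
\end{equation}
so $\|\omega\|_{\sqrt L}\leq C$ on $[0,T]$. Now $\p_2u^2=-\p_1u^1$ and $\p_2u^1=\p_1u^2-\omega$. The embedding $H^1\subset\sqrt L$ (see \eqref{eq:emb}) and Lemma \ref{l:energy} therefore yield
\begin{equation}\label{eq:grad}
\int_0^T\|\nabla u\|_{\sqrt L}^2\,dt\leq C\int_0^T\bigl(\|\p_1u\|_{H^1}^2+\|\omega\|_{\sqrt L}^2\bigr)\,dt\leq C.
\end{equation}
Thus \eqref{eq:crit} holds. Proposition \ref{p:crit} and Remark \ref{r:limit} give all of Theorem \ref{th:1} except its last sentence.

\subsection{Sobolev regularity of the temperature}

Let $\theta_0\in H^s$ and $0<\sigma<\sigma'<s\leq1$. The function $V:=\|\nabla v\|_{\sqrt L}$ is bounded in $L^2(0,T)$. For $t\geq1/n$ this is \eqref{eq:grad}, and for $t\leq1/n$ we have $V\leq C\|e^{\Delta/n}u_0\|_{H^2}\leq C\sqrt n$.

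Let $X_t$ be the flow of $v$. Given $a\neq a'$, set
$$
r(t):=|X_t(a)-X_t(a')|\qquad\hbox{and}\qquad\lambda(t):=\log\bigl(e^4+1/r(t)\bigr).
$$
We apply Morrey's inequality \eqref{eq:morrey} with $p=\lambda$. As $r^{-2/\lambda}\leq e^2$, it gives
$$
|\lambda'|\leq|r'|/r\leq CV\sqrt\lambda.
$$
Hence $\sqrt{\lambda(t)}\leq\sqrt{\lambda(0)}+C$. By Young's inequality, $(2+2\sigma)\lambda(t)\leq(2+2\sigma')\lambda(0)+C$, and so
$$
r(t)^{-2-2\sigma}\leq C\bigl(1+r(0)^{-2-2\sigma'}\bigr).
$$
The map $X_t$ preserves Lebesgue measure, and $\theta(t,X_t(a))=\theta(0,a)$. Setting $x=X_t(a)$ and $y=X_t(a')$, we obtain
\begin{multline*}
\iint_{|x-y|<1}\frac{|\theta(t,x)-\theta(t,y)|^2}{|x-y|^{2+2\sigma}}\,dx\,dy
\leq C\iint_{|x-y|<1}|\theta(t,x)-\theta(t,y)|^2\,dx\,dy\\
+C\iint\frac{|\theta(0,a)-\theta(0,a')|^2}{|a-a'|^{2+2\sigma'}}\,da\,da'
\leq C\|\theta_0\|_{H^{\sigma'}}^2.
\end{multline*}
The sum of $\|\theta(t)\|_2^2$ and the left-hand side is equivalent to $\|\theta(t)\|_{H^\sigma}^2$. So $(\theta_n)$ is bounded in $\cC([0,T];H^\sigma)$ for every $\sigma<s$. It converges in $\cC([0,T];H^{-1})$, hence by interpolation in $\cC([0,T];H^{s-\e})$ for every $\e>0$. Theorem \ref{th:1} is proved.\qed

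\section{The case of horizontal diffusivity}\label{s:diff}

Now $\kappa>0$, $\nu=0$, and the data are those of Theorem \ref{th:2}. In this section only, we use the Calder\'on-Zygmund inequality \cite[Chap.~3]{C}: there is an absolute constant $C$ such that every divergence free $u\in H^1$ satisfies
\begin{equation}\label{eq:CZ}
\|\nabla u\|_p\leq Cp\,\|\curl u\|_p\quad\hbox{for }2\leq p<\infty.
\end{equation}
Since \eqref{eq:vort} is now a transport equation, we also have
\begin{equation}\label{eq:transp}
\|\omega(t)\|_p\leq\|\omega_0\|_p+\int_0^t\|\p_1\theta\|_p\,d\tau\quad\hbox{for }2\leq p\leq\infty.
\end{equation}
Our goal is therefore to bound $\p_1\theta$ in $L^1(0,T;L^\infty)$.

\subsection{The $H^1$ estimate}\label{ss:H1}

Put $A:=\|\nabla\theta\|_2$ and $D:=\|\p_1\nabla\theta\|_2$. Then
$$
\frac12\frac d{dt}A^2+\kappa D^2=-\sum_{i,j}\int\p_iv^j\,\p_j\theta\,\p_i\theta\,dx.
$$
We use the bound $\|v\|_{H^1}\leq C$ and Inequality \eqref{eq:aniso}. Each term with $(i,j)\neq(2,2)$ is at most $\|\nabla v\|_2\|\p_1\theta\,\nabla\theta\|_2\leq CAD$. As $\p_2v^2=-\p_1v^1$, the remaining term equals
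$$
-2\int v^1\,\p_2\theta\,\p_1\p_2\theta\,dx\leq2\|v^1\p_2\theta\|_2\,D\leq CA^{1/2}D^{3/2}.
$$
By Young's inequality, $(A^2)'+\kappa D^2\leq CA^2$. Hence
\begin{equation}\label{eq:H1}
\sup_{[0,T]}\|\theta\|_{H^1}^2+\int_0^T\|\p_1\theta\|_{H^1}^2\,dt\leq C.
\end{equation}

\subsection{Horizontal smoothing}

Fix $s\in(1,2)$, and a finite $p$ such that $\gamma:=1-2/p>s-1$. By \eqref{eq:H1}, \eqref{eq:transp}, \eqref{eq:CZ} and $H^1\subset L^p$, the fields $u$ and $v$ are bounded in $W^{1,p}$, hence in the H\"older space $C^\gamma$. Then \eqref{eq:prod} and \eqref{eq:H1} show that $F:=-v\cdot\nabla\theta$ satisfies
$$
\int_0^T\bigl\||\p_1|^{s-1}F\bigr\|_2^2\,dt\leq C.
$$
Let $f$ be a solution of $\p_tf-\kappa\p_1^2f=F$ with values in $H^\infty$. Testing with $|\p_1|^{2s}f$ and using Young's inequality, we get for $t\leq T$
\begin{equation}\label{eq:heat}
\bigl\||\p_1|^sf(t)\bigr\|_2^2+\kappa\int_0^t\bigl\||\p_1|^{1+s}f\bigr\|_2^2\,d\tau\leq\bigl\||\p_1|^sf(0)\bigr\|_2^2+C.
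\end{equation}

First take $f=\theta-h$ with $h:=e^{\kappa t\p_1^2}\theta(0)$, so that $f(0)=0$. The energy identity for $h$ and \eqref{eq:H1} bound $\p_1f$ in $L^2(0,T;H^1)$. So \eqref{eq:heat} and \eqref{eq:Linf} bound $\p_1f$ in $L^2(0,T;L^\infty)$. In addition, $\|\p_1h(t)\|_\infty\leq Ct^{-1/2}$ by \eqref{eq:free}. Thus $\p_1\theta$ is bounded in $L^1(0,T;L^\infty)$.

Now \eqref{eq:transp} and \eqref{eq:CZ} give $\|\omega\|_\infty+\|\nabla u\|_L\leq C$. Since $\|\theta\|_L\leq C\|\theta\|_{H^1}$, Condition \eqref{eq:crit} holds. For the same reason, every solution in $\cC_w(\R_+;H^1\times H^1)$ lies in the uniqueness class of Proposition \ref{p:crit}. With Remark \ref{r:limit}, this proves the first part of Theorem \ref{th:2}. The second part follows from \eqref{eq:heat} with $f=\theta$.\qed

\section{Appendix}

\subsection{Some classical inequalities}

Theorem \ref{th:1} uses only the following two, in which $C$ is an absolute constant:
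\begin{gather}
\|f\|_{\sqrt L}\leq C\|f\|_{H^1},\label{eq:emb}\\
|f(x)-f(y)|\leq C\|\nabla f\|_p\,|x-y|^{1-2/p}\quad\hbox{for }4\leq p<\infty.\label{eq:morrey}
\end{gather}

\begin{proof}
Let $p>2$ and $1/q=1/2-1/p$. The inequalities of Hausdorff-Young and H\"older give
$$
\|f\|_p\leq C\|f\|_{H^1}\bigl\|(1+|\xi|^2)^{-1/2}\bigr\|_q=C\|f\|_{H^1}\bigl(\tfrac\pi2(p-2)\bigr)^{1/q},
$$
whence \eqref{eq:emb}. Next, let $B$ be the disc of radius $r=|x-y|$ centered at $(x+y)/2$. The value $f(x)$ differs from the mean of $f$ over $B$ by at most $C\int_B|\nabla f(z)|\,|x-z|^{-1}dz$ (see \cite[Lemma~7.16]{GT}), and likewise for $f(y)$. For $p\geq4$, the norm of $|z|^{-1}$ in $L^{p'}(\{|z|<2r\})$ is at most $6\pi r^{1-2/p}$. This gives \eqref{eq:morrey}.
\end{proof}

Theorem \ref{th:2} uses four more. In them $0<\sigma<\gamma<1<s$, and the norm of $C^\gamma$ includes the supremum norm:
\begin{gather}
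\|fg\|_2^2\leq4\|f\|_2\|\p_2f\|_2\|g\|_2\|\p_1g\|_2,\label{eq:aniso}\\
\bigl\||\p_1|^\sigma(fg)\bigr\|_2\leq C\|f\|_{C^\gamma}\bigl(\|g\|_2+\|\p_1g\|_2\bigr),\label{eq:prod}\\
\|f\|_\infty\leq C\bigl(\|f\|_{H^1}+\bigl\||\p_1|^sf\bigr\|_2\bigr),\label{eq:Linf}\\
\|\p_1e^{t\p_1^2}f\|_\infty\leq Ct^{-1/2}\|f\|_{H^1}.\label{eq:free}
\end{gather}

\begin{proof}
For \eqref{eq:aniso}, multiply the bounds
$$
f(x)^2\leq2\int_\R|f\p_2f|(x_1,y)\,dy\quad\hbox{and}\quad g(x)^2\leq2\int_\R|g\p_1g|(y,x_2)\,dy,
$$
and integrate. For \eqref{eq:prod}, let $\delta_yF(x):=F(x_1+y,x_2)-F(x)$. By Plancherel's theorem, $\||\p_1|^\sigma F\|_2^2=c_\sigma\int_\R\|\delta_yF\|_2^2\,|y|^{-1-2\sigma}dy$. It remains to insert
$$
\|\delta_y(fg)\|_2\leq C\min(1,|y|^\gamma)\,\|f\|_{C^\gamma}\bigl(\|g\|_2+\|\p_1g\|_2\bigr).
$$
The last two inequalities follow from Fourier inversion and the Cauchy-Schwarz inequality, since
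\begin{gather*}
\int\frac{d\xi}{1+|\xi_1|^{2s}+\xi_2^2}=\pi\int_\R\frac{d\xi_1}{(1+|\xi_1|^{2s})^{1/2}}<\infty,\\
\int\frac{\xi_1^2\,e^{-2t\xi_1^2}}{1+|\xi|^2}\,d\xi\leq\pi\int_\R|\xi_1|\,e^{-2t\xi_1^2}\,d\xi_1=\frac\pi{2t}.\qedhere
\end{gather*}
\end{proof}

\subsection{The linear equation with smooth coefficients}

\begin{lemma}\label{l:lin}
Let $\mu\geq0$, $I=[t_0,t_1]$, $f_0\in H^\infty$ and $v,g\in\cC(I;H^\infty)$ with $\dv v=0$. Then the equation $\p_tf+v\cdot\nabla f-\mu\p_1^2f=g$ has a solution $f\in\cC^1(I;H^\infty)$ with $f(t_0)=f_0$.
\end{lemma}

\begin{proof}
Let $J_N$ be the orthogonal projector onto the frequencies $|\xi|\leq N$. The problem
$$
\p_tf_N+J_N(v\cdot\nabla f_N)-\mu\p_1^2f_N=J_Ng,\qquad f_N(t_0)=J_Nf_0,
$$
is a linear ordinary differential equation in $J_NL^2$ with bounded coefficients, so it has a solution on $I$. By Leibniz's rule and $\dv v=0$, for every integer $k\geq0$,
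$$
\frac d{dt}\|f_N\|_{H^k}^2\leq C_k\bigl(1+\|v\|_{W^{k,\infty}}\bigr)\|f_N\|_{H^k}^2+\|g\|_{H^k}^2.
$$
So $f_N$ and $\p_tf_N$ are bounded in every $L^\infty(I;H^k)$. By linearity, any weak limit point $f$ solves the problem. It is Lipschitz with values in every $H^k$, and the equation then shows that it is $\cC^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides, \emph{Arch. Rational Mech. Anal.} \textbf{127} (1994), 159--181.

\bibitem{BN} E. Bru\'e and Q.-H. Nguyen, Sobolev estimates for solutions of the transport equation and ODE flows associated to non-Lipschitz drifts, arXiv:1905.02995.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} \textbf{35} (1982), 771--831.

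\bibitem{Chae} D. Chae, Global regularity for the 2D Boussinesq equations with partial viscosity terms, \emph{Adv. Math.} \textbf{203} (2006), 497--513.

\bibitem{C} J.-Y. Chemin, \emph{Perfect Incompressible Fluids}, Oxford University Press, 1998.

\bibitem{CS} G. Crippa and G. Stefani, An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces, arXiv:2110.15648.

\bibitem{DP} R. Danchin and M. Paicu, Global existence results for the anisotropic Boussinesq system in dimension two, \emph{Math. Models Methods Appl. Sci.} \textbf{21} (2011), 421--457. Statements are numbered as in arXiv:0809.4984.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, second edition, Springer, 1983.

\bibitem{HL} T. Y. Hou and C. Li, Global well-posedness of the viscous Boussinesq equations, \emph{Discrete Contin. Dyn. Syst.} \textbf{12} (2005), 1--12.

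\bibitem{LLT} A. Larios, E. Lunasin and E. S. Titi, Global well-posedness for the 2D Boussinesq system with anisotropic viscosity and without heat diffusion, \emph{J. Differential Equations} \textbf{255} (2013), 2636--2654. See also arXiv:1010.5024.

\bibitem{Y} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} \textbf{3} (1963), 1032--1066.

\end{thebibliography}
\end{document}
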